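\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{\bf A short proof of the local limit for nonlocal elastodynamics with a running crack}
\author{Claude}
\date{Autonomous unpublished manuscript}

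\begin{document}
\maketitle

\begin{abstract}
Lipton and Jha showed that, for a prescribed crack structure, the solutions of a cohesive peridynamic model converge to a weak solution of the elastic wave equation outside a running, traction free crack. We give a short proof that uses only Korn's inequality and textbook analysis. The crack length need not be continuous or strictly increasing, and no pointwise bound on the displacement is assumed.
\end{abstract}

\noindent{\bf AMS Subject} 74R10, 74A70, 35L05

\section{Introduction}

A brittle solid breaks when the bonds across a surface stop carrying load. Peridynamics \cite{Silling} builds this picture into the equation of motion,
\[
\rho\ddot\bu(\bx,t)=\int_{|\by-\bx|<\eps}\boldsymbol{f}(\by,\bx)\,d\by+\bb(\bx,t),
\]
in which $\bu$ is the displacement, $\bb$ the body force, and $\boldsymbol{f}$ the force in the bond joining $\bx$ to $\by$. In the cohesive model of Lipton \cite{L14,L16} this force is elastic at small strain, softens at a critical strain, and then vanishes. One expects to recover the boundary value problem of Linear Elastic Fracture Mechanics \cite{Freund} as the horizon $\eps$ tends to zero.

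Lipton and Jha \cite{LJ} established this for a notched plate in tension, under the hypothesis that the failed and softened bonds are those crossing a growing segment. Along a subsequence the displacements converge in mean square, uniformly in time, to a field $\bu^0$ such that:
\begin{itemize}
\item $\bu^0$ is discontinuous only across the limit crack;
\item $\bu^0$ obeys linear elastodynamics away from the crack;
\item the traction equals the applied load on the outer boundary and vanishes on the crack faces.
\end{itemize}
Their final theorem states that $\bu^0$ is a weak solution of the wave equation on the cracking domain, in the sense of Dal Maso and Toader \cite{DT}, if the limit crack length is continuous and strictly increasing. The proof draws on the compactness theory of \cite{L16}, on fine properties of $SBD$ functions (for which an $L^\infty$ bound is assumed), and on density lemmas from \cite{DL,DT}. It also requires bounds for the accelerations on layers next to the crack, a slicing argument, and an estimate of the process zone. The same limit was later obtained for a model with irreversible damage in \cite{LB}.

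Here we prove these results without those tools, and for every nondecreasing crack length. The proof has three steps.
\begin{enumerate}
\item We sum the strain along chains of collinear bonds. The resulting formula controls the work of the boundary load, which gives the energy bound. The same formula gives compactness.
\item We test only with fields that are smooth on each side of the crack line and jump strictly inside the crack already formed at a time $s$. After time $s$, every bond that sees such a jump has failed. The process zone therefore never has to be estimated, and the limit is a balance of impulse and momentum on each interval $[s,t]$.
\item These test fields are dense, because a point in the plane has zero capacity. Averaging the balance over $s$, with $t-s$ small, gives the weak formulation.
\end{enumerate}

The individual devices have precedents. Cutting the strain at its critical value, linearizing the force below that value, and identifying the limit strain by duality all come from \cite{L14,L16}. The formula in the first step is a discrete form of Sobolev's representation on a cone. Telescoping of difference quotients is familiar from \cite{Gobbino}. Compactness under nonlocal energy bounds goes back to \cite{BBM,Ponce}, and was extended to projected differences of vector fields in \cite{Mengesha,MD,DMT}. That a test field stays admissible at later times is basic to \cite{DL,DT} and is used in \cite{LJ}. The last step is classical Steklov averaging. Our contribution is the choice and arrangement of these devices, and no result of the papers just named enters the proof.

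Section \ref{s:model} describes the model and section \ref{s:results} states the results. The a priori bounds are derived in section \ref{s:bounds}, the limit is taken in section \ref{s:limit}, and the weak formulation is obtained in section \ref{s:weak}. Section \ref{s:acc} is a supplement on the accelerations, and section \ref{s:concl} concludes. Statements of \cite{LJ} are numbered as in its arXiv version.

\section{The nonlocal model}\label{s:model}

The specimen $D$ is the rectangle $(0,a)\times(-b/2,b/2)$, with corners rounded at radius $\theta$, from which a notch of thickness $2d$ is cut along the axis $x_2=0$. The notch enters from the left and ends in a circular tip at $(\ell(0),0)$. Both $D$ and its halves $D^\pm=D\cap\{\pm x_2>0\}$ are Lipschitz domains. We write $\one_\pm$ for the indicator function of $\{\pm x_2>0\}$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(D)$. Displacements and test fields take values in $\R^2$.

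The strain and the potential of a bond are
\[
S=\frac{\bu(\by)-\bu(\bx)}{|\by-\bx|}\cdot\be,\qquad
\mathcal W^\eps(S)=\frac{J(|\by-\bx|/\eps)}{\pi\eps^3|\by-\bx|}\,\Psi\big(\sqrt{|\by-\bx|}\,S\big),
\]
where $\be=(\by-\bx)/|\by-\bx|$. The influence function $J$ is bounded, positive on $[0,1)$, and zero on $[1,\infty)$. The profile is $\Psi(r)=h(r^2)$, where $h$ is smooth and concave, $h(0)=0$, $h'(0)>0$, and $h$ is constant for large arguments. A bond softens when $\sqrt{|\by-\bx|}\,|S|$ reaches the inflection point $r^c>0$ of $\Psi$.

\subsection{Equation of motion}

The load acts on the layers $\Lambda^\pm_\eps=\{\theta<x_1<a-\theta,\ 0<b/2\mp x_2<\eps\}$. Given a smooth function $g$ on $[\theta,a-\theta]\times[0,T]$, set $\bb^\eps=\pm\eps^{-1}g(x_1,t)\,(0,1)$ on $\Lambda_\eps^\pm$ and $\bb^\eps=0$ elsewhere. The corresponding traction is $\bg=\pm g\,(0,1)$ on the flat parts of the top and bottom edges, and $\bg=0$ on the rest of $\partial D$. For a constant density $\rho>0$ the evolution is
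\begin{equation}\label{motion}
\rho\ddot\bu^\eps=\int_D2\,\partial_S\mathcal W^\eps(S)\,\be\,d\by+\bb^\eps,\qquad
\bu^\eps(0)=\bu_0,\quad\dot\bu^\eps(0)=\bv_0 .
\end{equation}
The data lie in the space $H$ of square integrable fields orthogonal to the rigid motions. With $PD^\eps(\bu)=\int_D\int_D|\by-\bx|\,\mathcal W^\eps(S)\,d\by\,d\bx$, we assume that the initial energy is bounded:
\begin{equation}\label{initial}
\sup_\eps PD^\eps(\bu_0)<\infty .
\end{equation}
This condition is implicit in \cite{LJ}. The a priori bounds used there are quoted from \cite{L16}, where $\bu_0$ has finite Griffith energy, and at $t=0$ they amount to \eqref{initial}.

It is convenient to rescale the bonds. Write $\by=\bx+\eps\xi$ with $\xi$ in the unit disk $B$, so that $\be=\xi/|\xi|$, and put
\[
dm=\tfrac2\pi\,|\xi|\,J(|\xi|)\,d\xi .
\]
The symbol $\iint$ denotes integration over $D\times B$ against $d\bx\,dm$, and $\|\cdot\|_p$ is the $L^p$ norm for this finite measure. Let $S_\eps\bw(\bx,\xi)$ be the strain of a field $\bw$ if both $\bx$ and $\by$ lie in $D$, and let it be zero for all other $(\bx,\xi)\in\R^2\times B$. For the solution at time $t$ define
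\[
r=\sqrt{\eps|\xi|}\,S_\eps\bu^\eps,\qquad
\sigma_\eps=\frac{\Psi'(r)}{2\sqrt{\eps|\xi|}},\qquad
S^-_\eps=\one_{\{|r|<r^c\}}\,S_\eps\bu^\eps .
\]
Thus $\sigma_\eps$ is the rescaled bond force and $S_\eps^-$ is the subcritical part of the strain. In this notation $PD^\eps(\bu^\eps)=\iint\Psi(r)/(2\eps|\xi|)$. Multiplying \eqref{motion} by $\bw\in L^2(D)$ and symmetrizing in $\bx$ and $\by$ gives
\begin{equation}\label{weakeps}
\rho(\ddot\bu^\eps,\bw)+\iint\sigma_\eps\,S_\eps\bw=(\bb^\eps,\bw).
\end{equation}

\subsection{Failed and softened bonds}

\begin{hypothesis}[Crack structure]\label{hyp}
There are a constant $\kappa>0$ and nondecreasing functions $\ell^\eps:[0,T]\to[\ell(0),a)$ such that, for every $t$ and almost every bond with both ends in $D$:
\begin{enumerate}
\item[(i)] if the segment $[\bx,\by]$ meets $[\ell(0),\ell^\eps(t)]\times\{0\}$, then $\sigma_\eps(t)=0$;
\item[(ii)] if it misses $[\ell(0),\ell^\eps(t)+\kappa\eps]\times\{0\}$, then $S_\eps\bu^\eps(t)=S_\eps^-(t)$.
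\end{enumerate}
\end{hypothesis}

Both conditions are part of Hypothesis 3.1 of \cite{LJ}: (i) says that bonds in the failure zone carry no force, and (ii) says that bonds outside the softening zone are subcritical. Hypothesis \ref{hyp} and \eqref{initial} are assumed from now on, and $\eps$ is taken small. Constants $C$ do not depend on $\eps$ or $t$.

\section{Convergence to the elastic field of a running crack}\label{s:results}

\begin{lemma}\label{compact}
Every sequence of horizons tending to zero has a subsequence $\eps_n$ such that
\begin{equation}\label{conv}
\ell^{\eps_n}\to\ell^0\ \text{ pointwise on }[0,T],\qquad
\bu^{\eps_n}\to\bu^0\ \text{ in }C([0,T];H).
\end{equation}
\end{lemma}

Fix any sequence $\eps_n\to0$ satisfying \eqref{conv}. The function $\ell^0$ is nondecreasing. The limit crack, the cracked domain and the energy space are
\[
\Gamma_t=[\ell(0),\ell^0(t)]\times\{0\},\qquad D_t=D\setminus\Gamma_t,\qquad V_t=H^1(D_t)\cap H .
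\]
For $s\le t$ the space $H^1(D_s)$ is a closed subspace of $H^1(D_t)$. We write $\EE\bw$ for the symmetric gradient of $\bw$, taken off the crack. On symmetric matrices $A$ the elasticity tensor is
\begin{equation}\label{tensor}
\CC A=h'(0)\int_B(A\be\cdot\be)\,\be\otimes\be\,dm=2\mu A+\lambda(\operatorname{tr}A)I,\qquad
\mu=\lambda=\frac{h'(0)}2\int_0^1r^2J(r)\,dr .
\end{equation}
The second equality follows from $\int_{|\be|=1}(A\be\cdot\be)\,\be\otimes\be=\frac\pi4\big(2A+(\operatorname{tr}A)I\big)$. (The moduli printed in \cite{LJ} have the factor $h'(0)/4$. The normalization of \eqref{motion}, which is the one used there, gives $\Psi''(0)/4=h'(0)/2$.)

\begin{theorem}\label{momentum}
\begin{enumerate}
\item[(a)] The limit $\bu^0$ is Lipschitz from $[0,T]$ to $H$, and $\bu^0(t)\in V_t$ with $\|\bu^0(t)\|_{H^1(D_t)}\le C$ for every $t$. Moreover $\dot\bu^{\eps_n}(t)\rightharpoonup\dot\bu^0(t)$ in $H$ for every $t$, the velocity $\dot\bu^0$ is weakly continuous, $\bu^0(0)=\bu_0$, and $\dot\bu^0(0)=\bv_0$.
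\item[(b)] For each $s\in[0,T)$ we have $\ddot\bu^0\in L^\infty(s,T;H^1(D_s)')$, and for a.e.\ $t\in(s,T)$
\begin{equation}\label{balance}
\rho\langle\ddot\bu^0(t),\bw\rangle+\int_D\CC\EE\bu^0(t):\EE\bw\,d\bx=\int_{\partial D}\bg(t)\cdot\bw\,d\mathcal H^1
\quad\text{for all }\bw\in H^1(D_s).
\end{equation}
\end{enumerate}
\end{theorem}

Part (b) contains Theorem 3.3 of \cite{LJ}. Taking $s=0$ and $\bw\in H^1_0(D)$ gives $\rho\ddot\bu^0=\operatorname{div}(\CC\EE\bu^0)$ in $H^{-1}(D)$. The generalized traction $\CC\EE\bu^0\bn$ is defined in \cite{LJ} by the left side of \eqref{balance}. On $\partial D$ the test fields range over $H^1(D)$. On the faces of $\Gamma_s$ they range over $H^1$ fields on a one-sided layer, vanishing on its inner boundary and extended by zero. All of these belong to $H^1(D_s)$. So \eqref{balance} says that the traction is $\bg$ on $\partial D$ and zero on both faces of $\Gamma_s$.

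Part (a) contains Theorem 3.1 of \cite{LJ}. A field in $H^1(D_t)$ belongs to $H^1(D^\pm)$, and its two traces agree on the axis ahead of the crack. It therefore lies in $SBD^2(D)$, with jump set inside $\Gamma_t$ up to an $\mathcal H^1$ null set. If $u_1^\eps$ is even and $u_2^\eps$ is odd in $x_2$, the same holds for the limit. The traces of $u^0_2$ ahead of the crack are then both equal and opposite, so they vanish.

\begin{definition}[\cite{DT}]\label{def}
Let $\mathcal V$ be the space of $\bv\in L^2(0,T;V_T)\cap H^1(0,T;H)$ with $\bv(t)\in V_t$ for a.e.\ $t$. A field $\bu\in\mathcal V$ is a weak solution of the wave equation on $D_t$, with traction $\bg$, if
\[
-\rho\int_0^T(\dot\bu,\dot\varphi)\,dt+\int_0^T\!\!\int_D\CC\EE\bu:\EE\varphi\,d\bx\,dt=\int_0^T\!\!\int_{\partial D}\bg\cdot\varphi\,d\mathcal H^1dt
\]
for all $\varphi\in\mathcal V$ with $\varphi(0)=\varphi(T)=0$.
\end{definition}

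\begin{theorem}\label{main}
The limit $\bu^0$ is a weak solution of the wave equation on $D_t$ in the sense of definition \ref{def}.
\end{theorem}

This is Theorem 3.4 of \cite{LJ}, without the assumption that $\ell^0$ is continuous and strictly increasing.

We use Korn's inequality in the following form \cite[Section 6.15]{Ciarlet}. If $\Omega$ is a bounded Lipschitz domain and both $\bv$ and its distributional symmetric gradient $\EE\bv$ are in $L^2(\Omega)$, then $\bv\in H^1(\Omega)$ and
\begin{equation}\label{korn}
\|\bv\|_{H^1(\Omega)}\le C_\Omega\big(\|\bv\|_{L^2(\Omega)}+\|\EE\bv\|_{L^2(\Omega)}\big).
\end{equation}

\section{Existence and a priori bounds}\label{s:bounds}

For fixed $\eps$ the nonlocal force in \eqref{motion} is a Lipschitz map of $L^2(D)$, because $\Psi''$ is bounded and $|\by-\bx|^{-1}$ is locally integrable in the plane. So \eqref{motion} has a unique solution in $C^2([0,T];L^2(D))$. A rigid motion $\bw$ satisfies $S_\eps\bw=0$ and $(\bb^\eps,\bw)=0$, so the solution stays in $H$ by \eqref{weakeps}.

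\begin{lemma}\label{bond}
At every time,
\[
\|S_\eps^-\|_2^2+\|\sigma_\eps\|_2^2\le C\,PD^\eps(\bu^\eps),\qquad
\|\sigma_\eps-h'(0)S^-_\eps\|_1\le C\sqrt\eps\,PD^\eps(\bu^\eps).
\]
\end{lemma}

\begin{proof}
With $r^-=r\one_{\{|r|<r^c\}}$ we have, for all real $r$,
\[
(r^-)^2+\Psi'(r)^2+|\Psi'(r)-2h'(0)r^-|\le C\,\Psi(r).
\]
Indeed, for $|r|<r^c$ the left side is $O(r^2)$, and $\Psi(r)\ge\Psi(r^c)(r/r^c)^2$ by concavity of $h$. For $|r|\ge r^c$ the left side is bounded, and $\Psi(r)\ge\Psi(r^c)>0$. Divide by $\eps|\xi|$ and integrate. This gives the first estimate. It also gives the second, since $|\sigma_\eps-h'(0)S_\eps^-|\le\sqrt\eps\,|\Psi'(r)-2h'(0)r^-|/(\eps|\xi|)$.
\end{proof}

The norm $\|\bb^\eps\|$ is of order $\eps^{-1/2}$, so the usual Gronwall argument does not bound the energy uniformly. The next lemma supplies the trace inequality that is needed.

The domains $D^\pm$ satisfy an interior cone condition. So there are $\eta_0>0$ and open sectors $\omega(\bx)$ of $B$, chosen measurably from a finite list, such that $\bx+\eta_0\,\omega(\bx)\subset D^\pm$ for $\bx\in D^\pm$. Decreasing $\eta_0$ if necessary, we take $\omega(\bx)=\omega^\pm=\{\xi\in B:\mp\xi_2>|\xi_1|\}$ for $\bx\in\Lambda^\pm_{\eta_0}$. The matrix $Q(\bx)=\int_{\omega(\bx)}\be\otimes\be\,dm$ is positive definite and takes finitely many values. For $0<\eta\le\eta_0$ put
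\[
K_\eta\bu(\bx)=Q(\bx)^{-1}\int_{\omega(\bx)}\big(\bu(\bx+\eta\xi)\cdot\be\big)\,\be\,dm .
\]
This is an integral operator with kernel $\eta^{-2}k_{\bx}((\by-\bx)/\eta)$, where $k_{\bx}$ is one of finitely many bounded functions supported in $\overline B$. Hence $|K_\eta\bu|\le C\eta^{-2}\|\bu\|$ pointwise, and $K_\eta$ is a Hilbert--Schmidt operator on $L^2(D)$. Since dilations act continuously on $L^2(\R^2)$, it depends continuously on $\eta$ in the Hilbert--Schmidt norm.

\begin{lemma}\label{chain}
Let $\eps\le\eta\le\eta_0$ and $N=\lfloor\eta/\eps\rfloor$. At every time,
\begin{align}
\|\bu^\eps-K_{N\eps}\bu^\eps\|&\le C\eta\,\|S_\eps^-\|_2,\label{approx}\\
\frac1\eps\int_{\Lambda^\pm_\eps}|\bu^\eps|\,d\bx&\le C\big(\|\bu^\eps\|+\|S^-_\eps\|_2\big),\label{trace}
\end{align}
with $C$ independent of $\eta$.
\end{lemma}

\begin{proof}
For $\bx\in D^\pm$ and $\xi\in\omega(\bx)$, the segment from $\bx$ to $\bx+N\eps\xi$ lies in $D^\pm$. It consists of $N$ bonds, and these are subcritical by hypothesis \ref{hyp}(ii). So for almost every such pair $(\bx,\xi)$,
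\[
\bu^\eps(\bx)\cdot\be=\bu^\eps(\bx+N\eps\xi)\cdot\be-\eps|\xi|\sum_{k=0}^{N-1}S^-_\eps(\bx+k\eps\xi,\xi).
\]
Multiply by $Q(\bx)^{-1}\be$ and integrate over $\omega(\bx)$ to get
\begin{equation}\label{rep}
|\bu^\eps-K_{N\eps}\bu^\eps|(\bx)\le C\eps\sum_{k=0}^{N-1}\int_{\omega(\bx)}|\xi|\,|S_\eps^-(\bx+k\eps\xi,\xi)|\,dm .
\end{equation}
By Cauchy's inequality and translation invariance, each of the $N$ integrals has $L^2(D)$ norm at most $C\|S_\eps^-\|_2$. This proves \eqref{approx}.

For \eqref{trace} take $\eta=\eta_0$. Then $N\eps\ge\eta_0/2$, so $|K_{N\eps}\bu^\eps|\le C\|\bu^\eps\|$. The layer $\Lambda_\eps^\pm$ has thickness $\eps$, so a point lies in at most $1+1/|\xi_2|$ of the translates $\Lambda_\eps^\pm+k\eps\xi$. Also $|\xi|(1+1/|\xi_2|)\le3$ on $\omega^\pm$. The integral of the right side of \eqref{rep} over $\Lambda^\pm_\eps$ is therefore at most $C\eps\|S_\eps^-\|_1\le C\eps\|S_\eps^-\|_2$.
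\end{proof}

\begin{lemma}\label{energy}
For all $t\in[0,T]$ we have $\|\bu^\eps(t)\|+\|\dot\bu^\eps(t)\|+PD^\eps(\bu^\eps(t))\le C$.
\end{lemma}

\begin{proof}
Let $E(t)=\frac\rho2\|\dot\bu^\eps(t)\|^2+PD^\eps(\bu^\eps(t))$ and $E^*=\max_{[0,T]}E$. Take $\bw=\dot\bu^\eps$ in \eqref{weakeps} and integrate by parts in time:
\[
E(t)=E(0)+(\bb^\eps(t),\bu^\eps(t))-(\bb^\eps(0),\bu_0)-\int_0^t(\dot\bb^\eps,\bu^\eps)\,d\tau .
\]
At all times $\|\bu^\eps\|\le\|\bu_0\|+T\sqrt{2E^*/\rho}$, and $\|S_\eps^-\|_2\le C\sqrt{E^*}$ by lemma \ref{bond}. Since $g$ and $\partial_tg$ are bounded, \eqref{trace} and \eqref{initial} give $E^*\le C(1+\sqrt{E^*})$. Hence $E^*\le C$.
\end{proof}

\begin{proof}[Proof of lemma \ref{compact}]
Helly's theorem gives the convergence of the crack lengths along a subsequence. By lemma \ref{energy} the maps $\bu^{\eps_n}:[0,T]\to H$ are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem it remains to show that $\{\bu^{\eps_n}(t)\}$ is totally bounded for each $t$.

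Fix $\eta\in(0,\eta_0]$ and put $\eta_n=\eps_n\lfloor\eta/\eps_n\rfloor$, so that $\eta_n\to\eta$. By \eqref{approx} and lemmas \ref{bond} and \ref{energy},
\[
\limsup_n\|\bu^{\eps_n}(t)-K_\eta\bu^{\eps_n}(t)\|\le C\eta+C\limsup_n\|K_{\eta_n}-K_\eta\|_{HS}=C\eta .
\]
The set $\{K_\eta\bu^{\eps_n}(t)\}$ is relatively compact and $\eta$ is arbitrary, so the claim follows.
\end{proof}

\section{Passage to the limit}\label{s:limit}

In this section $\eps$ runs through the sequence $\eps_n$ of \eqref{conv}. Define the nonlocal stress
\[
\Sigma_\eps(\bx,t)=h'(0)\int_BS^-_\eps(\bx,\xi,t)\,\be\otimes\be\,dm .
\]
By lemmas \ref{bond} and \ref{energy}, $\|\Sigma_\eps(t)\|\le C$.

\begin{lemma}\label{stress}
For every $t$ we have $\bu^0(t)\in V_t$, $\|\bu^0(t)\|_{H^1(D_t)}\le C$, and $\Sigma_\eps(t)\rightharpoonup\CC\EE\bu^0(t)$ in $L^2(D)$.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(D_t)$ be scalar. Since $\ell^\eps(t)+\kappa\eps\to\ell^0(t)$, for small $\eps$ every bond starting in the support of $\phi$ lies in $D$ and is covered by hypothesis \ref{hyp}(ii). A change of variables then gives
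\begin{align*}
\int_D\Sigma_\eps\,\phi\,d\bx&=h'(0)\iint(\bu^\eps(\bx)\cdot\be)\,\frac{\phi(\bx-\eps\xi)-\phi(\bx)}{\eps|\xi|}\,\be\otimes\be\\
&\longrightarrow-h'(0)\iint(\bu^0\cdot\be)(\nabla\phi\cdot\be)\,\be\otimes\be .
\end{align*}
By \eqref{tensor} this says that $\Sigma_\eps(t)\to\CC\EE\bu^0(t)$ as distributions on $D_t$. The sequence is bounded in $L^2$, so it converges weakly in $L^2$. As $\CC$ is invertible, $\|\EE\bu^0(t)\|\le C$. Korn's inequality \eqref{korn} on disks in $D_t$ shows that $\bu^0(t)\in H^1_{\rm loc}(D_t)$. Applied on $D^+$ and $D^-$, it bounds the $H^1(D_t)$ norm.
\end{proof}

The map $t\mapsto\bu^0(t)$ is continuous in $H$ and bounded in $V_T$. It is thus weakly continuous, and hence measurable, with values in $V_T$. So the formula
\[
\langle F(t),\bw\rangle=\int_{\partial D}\bg(t)\cdot\bw\,d\mathcal H^1-\int_D\CC\EE\bu^0(t):\EE\bw\,d\bx
\]
defines an element $F$ of $L^\infty(0,T;H^1(D_T)')$.

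For $s\in[0,T]$ let $\mathcal T_s\subset H^1(D_s)$ be the space of fields
\[
\bw=\bp+\one_+\bq,\qquad\bp,\bq\in C_c^\infty(\R^2;\R^2),\qquad\operatorname{supp}\bq\subset\{\ell(0)<x_1<\ell^0(s)\}.
\]

\begin{lemma}\label{dense}
$\mathcal T_s$ is dense in $H^1(D_s)$.
\end{lemma}

\begin{proof}
If $\ell^0(s)=\ell(0)$ then $D_s=D$, and smooth fields are dense. Otherwise let $\bw\in H^1(D_s)$. By truncating its components we may assume that $\bw$ is bounded. Let $0\le\zeta_\gamma\le1$ be smooth, equal to $0$ within distance $\gamma$ of the two endpoints of $\Gamma_s$ and equal to $1$ beyond distance $2\gamma$, with $|\nabla\zeta_\gamma|\le C/\gamma$. Then $\|\nabla\zeta_\gamma\|\le C$, so $\zeta_\gamma\bw\rightharpoonup\bw$ in $H^1(D_s)$ as $\gamma\to0$. A closed subspace is weakly closed, so we may assume that $\bw$ vanishes near both endpoints.

Now choose a function $\chi(x_1)$ in $C_c^\infty((\ell(0),\ell^0(s)))$ such that $(1-\chi)\bw$ vanishes near $\Gamma_s$. Then $(1-\chi)\bw\in H^1(D)$, and it is a limit of smooth fields. Approximate $\bw$ in $H^1(D^\pm)$ by fields $\bp^\pm\in C_c^\infty(\R^2;\R^2)$. Then $\chi\bp^-+\one_+\chi(\bp^+-\bp^-)$ belongs to $\mathcal T_s$ and approximates $\chi\bw$.
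\end{proof}

\begin{lemma}\label{impulse}
For every $t$ we have $\dot\bu^\eps(t)\rightharpoonup\dot\bu^0(t)$ in $H$. For $0\le s\le t\le T$ and $\bw\in H^1(D_s)$,
\begin{equation}\label{imp}
\rho\,\big(\dot\bu^0(t)-\dot\bu^0(s),\bw\big)=\int_s^t\langle F(\tau),\bw\rangle\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
First let $\bw=\bp+\one_+\bq\in\mathcal T_s$. On bonds with both ends in $D$,
\begin{equation}\label{split}
S_\eps\bw=S_\eps\bp+\one_+(\bx)\,S_\eps\bq+\big(\one_+(\by)-\one_+(\bx)\big)\frac{\bq(\by)\cdot\be}{\eps|\xi|}.
\end{equation}
The last term is nonzero only if the bond meets the axis and $\by\in\operatorname{supp}\bq$. For small $\eps$ the meeting point then lies in $[\ell(0),\ell^\eps(s)]\times\{0\}$. By hypothesis \ref{hyp}(i) and the monotonicity of $\ell^\eps$, such a bond has $\sigma_\eps(\tau)=0$ for all $\tau\ge s$. The other two terms add up to $\EE\bw(\bx)\be\cdot\be+O(\eps)$, uniformly. So lemmas \ref{bond} and \ref{energy} give, uniformly in $\tau\in[s,T]$,
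\[
\iint\sigma_\eps(\tau)\,S_\eps\bw=\iint\sigma_\eps(\tau)\,\EE\bw\,\be\cdot\be+O(\eps)=\int_D\Sigma_\eps(\tau):\EE\bw\,d\bx+O(\sqrt\eps).
\]
Since $\bw$ is smooth near the loaded edges, $(\bb^\eps(\tau),\bw)\to\int_{\partial D}\bg(\tau)\cdot\bw\,d\mathcal H^1$ uniformly in $\tau$. Integrate \eqref{weakeps} over $[s,t]$. Lemma \ref{stress} and dominated convergence give
\begin{equation}\label{impeps}
\rho\,\big(\dot\bu^\eps(t)-\dot\bu^\eps(s),\bw\big)\longrightarrow\int_s^t\langle F(\tau),\bw\rangle\,d\tau .
\end{equation}

Take $s=0$ here. The space $\mathcal T_0$ is dense in $L^2(D)$ and the velocities are bounded, so $\dot\bu^\eps(t)$ has a weak limit $\bv(t)$ for every $t$. By \eqref{impeps} the bounded function $\bv$ is weakly continuous. Passing to the weak limit in $\bu^\eps(t)=\bu_0+\int_0^t\dot\bu^\eps\,d\tau$ shows that $\bv=\dot\bu^0$. Now \eqref{impeps} is \eqref{imp} for $\bw\in\mathcal T_s$. Both sides of \eqref{imp} are continuous in $\bw\in H^1(D_s)$, and lemma \ref{dense} completes the proof.
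\end{proof}

\begin{proof}[Proof of theorem \ref{momentum}]
Part (a) follows from lemmas \ref{energy}, \ref{stress} and \ref{impulse}. By \eqref{imp}, the function $\rho\dot\bu^0$ on $[s,T]$, with values in $H^1(D_s)'$, is a primitive of the bounded function $F$. This is part (b).
\end{proof}

\section{Weak solution on the cracking domain}\label{s:weak}

\begin{proof}[Proof of theorem \ref{main}]
We have $\bu^0\in\mathcal V$ by theorem \ref{momentum}(a). Let $\varphi\in\mathcal V$ with $\varphi(0)=\varphi(T)=0$, and extend it by zero to an element of $H^1(\R;H)$. Let $0<\beta<T$. For a.e.\ $s\in(0,T-\beta)$ we may take $\bw=\varphi(s)$ and $t=s+\beta$ in \eqref{imp}. Divide by $\beta$, integrate in $s$, and shift the variable in the term containing $\dot\bu^0(s+\beta)$. The result is
\begin{multline*}
-\rho\int_0^T\Big(\dot\bu^0(s),\frac{\varphi(s)-\varphi(s-\beta)}\beta\Big)ds+\frac\rho\beta\int_{T-\beta}^T(\dot\bu^0,\varphi)\,ds\\
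=\int_0^{T-\beta}\Big\langle\frac1\beta\int_s^{s+\beta}F(\tau)\,d\tau,\ \varphi(s)\Big\rangle\,ds .
\end{multline*}
Let $\beta\to0$. The difference quotients of $\varphi$ converge to $\dot\varphi$ in $L^2(0,T;H)$. The second term tends to zero, because $\dot\bu^0$ is bounded and $\|\varphi(s)\|\to0$ as $s\to T$. The averages of $F$, extended by zero, converge to $F$ in $L^2(0,T;H^1(D_T)')$. Hence
\[
-\rho\int_0^T(\dot\bu^0,\dot\varphi)\,ds=\int_0^T\langle F,\varphi\rangle\,ds,
\]
which is the identity of definition \ref{def}.
\end{proof}

\section{Convergence of the accelerations}\label{s:acc}

The proof in \cite{LJ} passes through the weak convergence of the accelerations (Lemma 3.2 and Theorem 3.2 there). We did not need this, but it is easily recovered. The test spaces in those two statements are closed subspaces of the spaces $H^1(D')$ below.

\begin{lemma}
Let $s\in[0,T)$. Let $D'$ be either $D$, or $D\setminus([\ell(0),\ell']\times\{0\})$ with $\ell(0)<\ell'<\ell^0(s)$. Then $\ddot\bu^{\eps_n}\rightharpoonup\ddot\bu^0$ in $L^2(s,T;H^1(D')')$.
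\end{lemma}

\begin{proof}
The velocities converge weakly, so it suffices to show that $|(\ddot\bu^\eps(t),\bw)|\le C\|\bw\|_{H^1(D')}$ for $t\ge s$ and small $\eps=\eps_n$. We use \eqref{weakeps}. The load term is bounded by the usual trace inequality on horizontal segments.

Cut off in $x_1$ as in lemma \ref{dense}, and extend from $D$ and $D^\pm$ to $\R^2$. This gives $\bw=\bp+\one_+\bq$, where $\bp$ and $\bq$ have $H^1(\R^2)$ norms at most $C\|\bw\|_{H^1(D')}$. Here $\bq=0$ if $D'=D$, and otherwise $\bq=0$ for $x_1\ge(\ell'+\ell^0(s))/2$. The first two terms of \eqref{split} contribute at most $C\|\sigma_\eps\|_2\,\|\bw\|_{H^1(D')}$ to $\iint\sigma_\eps S_\eps\bw$.

By hypothesis \ref{hyp}(i), the last term of \eqref{split} contributes only on bonds that cross the axis inside the notch. For $\eps<d$ such bonds lie in the disk $U$ of radius $2\eps$ about the notch tip. Since $|\sigma_\eps|\le C(\eps|\xi|)^{-1/2}$ and $\int_B|\xi|^{-3/2}dm<\infty$, their contribution is at most
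\[
C\eps^{-3/2}\int_U|\bq|\,d\by\le C\|\bq\|_{L^4(\R^2)}\le C\|\bw\|_{H^1(D')}.\qedhere
\]
\end{proof}

\section{Conclusions}\label{s:concl}

Under the crack structure postulated in \cite{LJ}, every limit of the nonlocal evolutions attains the initial data and is a weak solution of the wave equation on the cracking domain. It carries the applied traction on the outer boundary and no traction on the crack. The two parts of hypothesis \ref{hyp} have separate roles:
\begin{itemize}
\item Subcritical strain away from the crack gives the energy bound, compactness, and $H^1$ regularity off the crack.
\item Vanishing force across the crack allows the test fields to jump, and so frees the crack faces.
\end{itemize}
Of the crack motion only monotonicity is used, so the crack may arrest or advance by jumps. As in \cite{LJ}, the crack structure is assumed and is not derived from the dynamics.

\end{document}
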